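\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{algorithm}
\usepackage[noend]{algpseudocode}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{question}[theorem]{Open Question}

\DeclareMathOperator{\HD}{HD}
\DeclareMathOperator{\agr}{agr}
\DeclareMathOperator{\poly}{poly}
\newcommand{\One}{\mathbf 1}

\title{\textbf{How Fast Can You Solve Closest String over Any Alphabet?}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent
The \emph{Closest String} problem asks whether $n$ given strings of length $d$, over an alphabet of size $q$, fit into a Hamming ball of radius $k$. Abboud, Fischer, Goldenberg, Karthik C.~S.\ and Safier proved that exhaustive search is optimal for $q=2$ under the Strong Exponential Time Hypothesis (SETH), and left larger alphabets open. SETH, which concerns formulas of bounded width, has since been reported false. We give matching upper and lower bounds for every fixed $q \geq 2$, assuming only that CNF-SAT with \emph{unbounded} width requires exhaustive search (CNF-SETH).
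\begin{itemize}
\item In terms of the \emph{length}, an algorithm in time $q^{\sigma d}\poly(nd)$ would solve CNF-SAT on $N$ variables and $M$ clauses in time $2^{(\sigma+\epsilon)N}\poly(M)$, for every $\epsilon>0$. Hence exhaustive search is optimal over every alphabet unless CNF-SETH fails.
\item In terms of the \emph{radius}, we give a deterministic algorithm in time $(q^{q/(q-1)})^{k+o(k)}\poly(nd)$, and no smaller base is possible unless CNF-SETH fails. An algorithm with this base was known only for $q=2$, and only with randomization.
\end{itemize}
The lower bound in terms of the length also holds for the \emph{Remotest String} problem.
\end{abstract}

\section{Introduction}\label{sec:intro}

Given $n$ strings of length $d$, is there one string within Hamming distance $k$ of all of them? This is the (continuous) \emph{Closest String} problem, the $1$-center problem of the Hamming metric. It is NP-hard~\cite{FL97}, it has an approximation scheme~\cite{LMW02}, and it is a standard test case for parameterized algorithms~\cite{GNR03,MS09,CMW12,CMW16,LMS18}. Much of the interest comes from computational biology~\cite{LLMWZ03}, where the alphabet has four or twenty letters.

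Over an alphabet of size $q$, exhaustive search takes time $q^d\poly(nd)$. Abboud, Fischer, Goldenberg, Karthik C.~S.\ and Safier~\cite{AFGKS23} proved that for $q=2$ the base cannot be lowered unless the Strong Exponential Time Hypothesis (SETH) fails. Their reduction also excludes time $(4-\epsilon)^k\poly(nd)$, and Fischer and Habib~\cite{FH26} matched this with a randomized algorithm in time $4^k\poly(nd)$. Both papers leave larger alphabets open.

In the meantime even the binary lower bound has lost its basis. SETH is a statement about formulas of bounded width, and two recent manuscripts~\cite{OpenAI26,Claude26} solve such formulas in subexponential time, refuting both SETH and the weaker Exponential Time Hypothesis (ETH). So the following questions are open for every $q\geq 2$:
\begin{center}
\emph{Is there still a reason to believe that $q^d$ is optimal?}\\[.3ex]
\emph{What is the smallest base of an algorithm that is exponential only in $k$?}
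\end{center}
We address them in Sections~\ref{sec:intro-length} and~\ref{sec:intro-radius}. Throughout, $q$ is an arbitrary constant. None of our proofs depends on~\cite{OpenAI26,Claude26}.

\subsection{Dependence on the Length}\label{sec:intro-length}

Our starting point is CNF-SAT with no restriction on the clause width. Fast algorithms for each fixed width are not known to carry over to this problem (see~\cite[Section~1.3]{KPSXZ26}). To our knowledge, no algorithm solves it in time $2^{(1-\epsilon)N}\poly(M)$, where $N$ is the number of variables and $M$ the number of clauses. The hypothesis that there is none is called \emph{CNF-SETH}. Our main result is a reduction that preserves the exponent.

\begin{theorem}[Closest String is as Hard as CNF-SAT]\label{thm:main}
Let $q\geq 2$ and $\sigma>0$. Suppose that Closest String over an alphabet of size $q$ can be solved in time $O(q^{\sigma d}\poly(nd))$, even if only on instances with $k=(1-\frac1q)d$. Then, for every $\epsilon>0$, CNF-SAT can be solved in time $O(2^{(\sigma+\epsilon)N}\poly(M))$.
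\end{theorem}

\begin{corollary}[Tight Lower Bounds]\label{cor:lower}
Let $q\geq 2$ and $\epsilon>0$. Unless CNF-SETH fails, Closest String over an alphabet of size $q$ can be solved neither in time $O(q^{(1-\epsilon)d}\poly(nd))$ nor in time $O((q^{q/(q-1)}-\epsilon)^k\poly(nd))$.
\end{corollary}

This improves the main theorem of~\cite{AFGKS23} in two respects. It covers every alphabet size, which answers the first open question of that paper; its authors expected a barrier to reductions from SAT at $q\geq3$. It also rests on a weaker hypothesis, since SETH implies CNF-SETH. Moreover, Theorem~\ref{thm:main} would keep its content if CNF-SETH were to fail, because it transfers whatever the true exponent of CNF-SAT turns out to be.

For larger alphabets, Lokshtanov, Marx and Saurabh~\cite{LMS18} excluded time $2^{o(k\log q)}\poly(nd)$ under ETH. Molter~\cite{Molter26} recovers part of the ETH-based bound for the radius from $\mathrm{FPT}\neq\mathrm{W}[1]$, also by way of CNF-SAT. These results do not determine the base.

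\paragraph{Remotest String}
In the dual problem one looks for a string at distance at least $k$ from all input strings. It was shown SETH-hard for all alphabets of size $o(d)$ in~\cite{AFGKS23}. For constant alphabets, a simplified form of our reduction gives that bound under the weaker hypothesis.

\begin{theorem}[Remotest String is as Hard as CNF-SAT]\label{thm:remotest}
Theorem~\ref{thm:main} also holds with Remotest String in place of Closest String.
\end{theorem}

\subsection{Dependence on the Radius}\label{sec:intro-radius}

Gramm, Niedermeier and Rossmanith~\cite{GNR03} solved Closest String in time $k^k\poly(nd)$, and Ma and Sun~\cite{MS09} in time $(16(q-1))^k\poly(nd)$. A series of improvements led to the deterministic algorithm of Chen, Ma and Wang~\cite{CMW12}, which has base $6.731$ for $q=2$. The same authors later gave a randomized local search with base $eq$, together with several refinements~\cite{CMW16}. Fischer and Habib~\cite{FH26} reached base $4$ for $q=2$. We show that the base in Corollary~\ref{cor:lower} is attained for every $q$.

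\begin{theorem}[Closest String for Small Radius]\label{thm:algorithm}
For every $q\geq 2$, Closest String over an alphabet of size $q$ can be solved deterministically in time
\[
q^{qk/(q-1)}\cdot 2^{O(\sqrt k\log k)}\cdot\poly(nd).
\]
\end{theorem}

The base $q^{q/(q-1)}$ is $q+\ln q+o(1)$ for large $q$. It is about $5.20$ for $q=3$, $6.35$ for DNA ($q=4$), and $23.42$ for proteins ($q=20$). To our knowledge this is the fastest algorithm for every $q\geq3$, and the fastest deterministic one for $q=2$, where it derandomizes the bound of~\cite{FH26} at a subexponential cost.

The theorem is unconditional. It beats exhaustive search by an exponential factor whenever $k/d$ is bounded away from $1-\frac1q$ from below, and Theorem~\ref{thm:main} places the hard instances exactly at that ratio.

\subsection{Open Problems}

Our reduction needs a constant alphabet. In a growing alphabet, one letter stores many variables, and a long clause may touch all letters.

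\begin{question}[Growing Alphabets]
Does Closest String require time $\min\{q,d\}^{(1-o(1))d}$ when $q$ grows with $d$, under a plausible hypothesis?
\end{question}

We also do not know whether Theorem~\ref{thm:main} has a converse.

\begin{question}[Equivalence with CNF-SAT]
Would a refutation of CNF-SETH give an algorithm for Closest String in time $q^{(1-\epsilon)d}\poly(nd)$?
\end{question}

\subsection{Outline of the Paper}

Section~\ref{sec:prelim} fixes notation. Section~\ref{sec:lower} proves Theorems~\ref{thm:main} and~\ref{thm:remotest} and Corollary~\ref{cor:lower}. Section~\ref{sec:upper} proves Theorem~\ref{thm:algorithm} and can be read independently.

\section{Preliminaries}\label{sec:prelim}

We write $[n]=\{1,\dots,n\}$, and $\log$ is the binary logarithm. The indicator $\One(\cdot)$ is $1$ if its argument is true and $0$ otherwise. Hidden constants and polynomials may depend on $q$ and on the other constants in a statement.

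\paragraph{Strings}
The alphabet is $\Sigma=\{0,\dots,q-1\}$. For a string $x$ and a set $I$ of positions, $x[I]$ is the restriction of $x$ to $I$, and $x\circ y$ denotes concatenation. For strings of equal length, $\HD(x,y)$ counts the positions where they differ and $\agr(x,y)$ counts the positions where they agree. We write $\#_a(x)$ for the number of occurrences of the symbol $a$ in $x$. A string is \emph{balanced} if all $q$ symbols occur equally often in it.

\begin{definition}[Closest String]
Given a set $X\subseteq\Sigma^d$ of $n$ strings and an integer $k$, find $x^*\in\Sigma^d$ with $\HD(x^*,y)\leq k$ for all $y\in X$, or report that there is none.
\end{definition}

\begin{definition}[Remotest String]
Given a set $X\subseteq\Sigma^d$ of $n$ strings and an integer $k$, find $x^*\in\Sigma^d$ with $\HD(x^*,y)\geq k$ for all $y\in X$, or report that there is none.
\end{definition}

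We call such a string $x^*$ a \emph{solution}. The optimization versions are solved by trying the values of $k$ in order.

\paragraph{Hardness Assumption}
The \emph{width} of a clause is its number of literals.

\begin{definition}[CNF-SETH]
There are no constants $\epsilon>0$ and $c$ such that satisfiability of CNF formulas with $N$ variables and $M$ clauses, of any width, can be decided in time $O(2^{(1-\epsilon)N}M^c)$.
\end{definition}

SETH~\cite{IP01} asserts the same hardness already for formulas of sufficiently large constant width. It implies CNF-SETH because such formulas have only polynomially many distinct clauses. Our reductions are deterministic. After the usual error reduction they also apply to randomized algorithms, under the randomized form of CNF-SETH.

\section{Closest String is as Hard as CNF-SAT}\label{sec:lower}

We first describe the idea, and give the details in Sections~\ref{sec:patterns} to~\ref{sec:together}.

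The reduction of~\cite{AFGKS23} asks for a string that is far from all falsifying assignments. For $q=2$, being far from $y$ is the same as being close to the complement of $y$. For $q\geq3$ there are $(q-1)^d$ strings at maximum distance from $y$, so $y$ does not single out an assignment that it could forbid.

We use counting instead. Suppose we know how often the symbol $a$ occurs in $x[Q]$, for some set $Q$ containing the position $i$. Then $x[i]=a$ holds exactly if one of these occurrences is missing from $Q\setminus\{i\}$. So a string that carries $a$ on $Q\setminus\{i\}$ penalizes the event $x[i]=a$. A similar observation about permutations is used in~\cite{LMS18}, and forcing the solution to be balanced on blocks is an idea from~\cite{AFGKS23}.

\paragraph{Step 1: From Clauses to Patterns}
We reduce the width to $O(\log M)$ and encode groups of variables by balanced blocks. The formula becomes a list of forbidden patterns, none of which mentions the symbol $0$. This leaves $0$ free to serve as a background.

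\paragraph{Step 2: Choosing the Sets}
To test all positions $i$ of a pattern with one string, we need sets $Q_i\ni i$ such that the sets $Q_i\setminus\{i\}$ are disjoint. They must come from a small family, because we guess the symbol counts of every member. One partition of the positions does not suffice: a pattern may contain a constant fraction of all positions and fill entire parts. We show that three suitable partitions do.

\paragraph{Step 3: From Patterns to Strings}
Each guessed count and each pattern turns into lower bounds on the agreement with certain strings. A short padding makes all these bounds equal to $d/q$.

\subsection{From Clauses to Patterns}\label{sec:patterns}

The first lemma is Schuler's width reduction. We include its short proof.

\begin{lemma}[Width Reduction~\cite{Schuler05,CIP06}]\label{lem:width}
Let $\delta>0$, let $\phi$ be a CNF formula with $N$ variables and $M$ clauses, and let $w=\lceil\log(M+1)/\delta\rceil$. In time $2^{\delta N}\poly(NM)$ we can list at most $2^{\delta N}$ formulas over the same variables, such that $\phi$ is satisfiable if and only if one of them is. Each has at most $M$ clauses, all nonempty and of width at most $w$.
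\end{lemma}

\begin{proof}
Remove repeated literals and tautological clauses. As long as some clause has more than $w$ literals, let $C$ consist of $w$ of them and branch. In the first branch, replace the clause by $C$. In the second, set the literals of $C$ to false and simplify. The formula is satisfiable if and only if it is satisfiable in one of the branches.

A path takes the first branch at most $M$ times, since this removes a long clause and no step creates one. It takes the second at most $t=\lfloor N/w\rfloor$ times. So there are at most $\binom{M+t}{t}\leq(M+1)^t\leq2^{\delta N}$ leaves. We list those without an empty clause.
\end{proof}

\begin{definition}[Patterns and Blocks]
A \emph{pattern} is a pair $(I,z)$ with $\emptyset\neq I\subseteq[D]$ and $z\in(\Sigma\setminus\{0\})^I$. Its \emph{size} is $|I|$. A string $x\in\Sigma^D$ \emph{avoids} the pattern if $x[I]\neq z$. Given a divisor $\ell$ of $D$, we cut $[D]$ into consecutive \emph{blocks} of length $\ell$, and call $x$ \emph{block-balanced} if it is balanced on every block.
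\end{definition}

The next encoding resembles the one used for Hitting Set by Cygan et al.~\cite{CDL16}.

\begin{lemma}[Encoding]\label{lem:encoding}
For every $\delta>0$ there is a multiple $\ell$ of $q$ with the following property. For every $N$ there is a multiple $D$ of $\ell$ with
\[
N\leq D\log q\leq(1+\delta)N+O(1),
\]
such that any CNF formula $\psi$ with $N$ variables and at most $M$ nonempty clauses of width at most $w$ can be converted, in time $q^{\ell w}\poly(NM)$, into at most $Mq^{\ell w}$ patterns of size at most $\ell w$. The formula is satisfiable if and only if some block-balanced $x\in\Sigma^D$ avoids all these patterns.
\end{lemma}

\begin{proof}
Classify the words in $\Sigma^\ell$ by their symbol counts. There are at most $(\ell+1)^q$ classes, and the balanced class is the largest, so it has at least $q^\ell/(\ell+1)^q$ words. Let $\lambda$ be the logarithm of its size, rounded down. For a large enough constant $\ell$ we have $\lambda\leq\ell\log q\leq(1+\delta)\lambda$. Fix a surjection from the balanced words onto $\{0,1\}^\lambda$. Split the variables into $\lceil N/\lambda\rceil$ groups of size at most $\lambda$, give each group one block, and put $D=\ell\lceil N/\lambda\rceil$. Every block-balanced string now encodes an assignment, and every assignment is encoded by some such string.

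A clause involves at most $w$ blocks. For each way of filling these blocks with balanced words that falsifies the clause, create a pattern: $I$ is the set of positions in these blocks that received a nonzero symbol, and $z$ lists those symbols. Suppose that a block-balanced $x$ has $x[I]=z$. In each of these blocks, $I$ already accounts for all $\ell/q$ occurrences of each nonzero symbol, so $x$ is $0$ on the rest of the block. Thus $x[I]=z$ holds if and only if $x$ contains exactly the chosen words. It follows that $x$ avoids all patterns if and only if it encodes a satisfying assignment.
\end{proof}

\subsection{Choosing the Sets}\label{sec:sets}

The proof of the next lemma uses the fact that small subgraphs of a sparse random graph are nearly trees. This kind of argument is familiar from proof complexity~\cite{CS88}.

\begin{lemma}[Disjoint Neighborhoods]\label{lem:sets}
For every integer $s\geq1$ and every $\delta>0$ there is a $\gamma>0$ such that, for all large $D$, we can compute in time $O(2^{\delta D})$ a family $\mathcal Q$ of subsets of $[D]$ with these properties:
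\begin{itemize}
\item $\mathcal Q$ has at most $7D/s$ members, each of size at most $s$.
\item For every $I\subseteq[D]$ with $|I|\leq\gamma D$ we can find, in polynomial time, sets $Q_i\in\mathcal Q$ with $i\in Q_i$ (for $i\in I$) such that the sets $Q_i\setminus\{i\}$ are pairwise disjoint.
\end{itemize}
\end{lemma}

\begin{proof}
Let $K=\lceil D/s\rceil$. We build a bipartite graph between the \emph{positions} $[D]$ and the \emph{buckets} $[3]\times[K]$. Every position has exactly one neighbor in each layer $\{t\}\times[K]$. The graph has at most $4D$ vertices. Call a vertex set $V$ \emph{dense} if $1\leq|V|\leq7\gamma D$ and $V$ spans at least $\frac{15}{14}|V|$ edges.

\begin{claim}
If $\gamma$ is small enough, we can compute such a graph without dense sets in time $O(2^{\delta D})$.
\end{claim}

\begin{proof}
Choose the $3D$ neighbors uniformly and independently, and assume $7\gamma s\leq1$. Fix a set $V$ of $v\leq7\gamma D$ vertices. At most $3v$ edges start at its positions, and each of them ends in $V$ with probability at most $v/K\leq sv/D\leq1$. Hence $V$ is dense with probability at most $2^{3v}(sv/D)^{15v/14}$. The expected number of dense sets is therefore at most
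\[
\sum_{1\leq v\leq7\gamma D}\Bigl(\frac{4eD}{v}\Bigr)^v2^{3v}\Bigl(\frac{sv}{D}\Bigr)^{15v/14}
\leq\sum_{v\geq1}\bigl(32e\,s^{15/14}(7\gamma)^{1/14}\bigr)^v\leq\frac12,
\]
provided that $\gamma$ is small.

Now fix the $3D$ choices one at a time without increasing the conditional expectation. This expectation is a sum over at most $(4e/(7\gamma))^{7\gamma D}\leq2^{\delta D/2}$ sets $V$, again for small $\gamma$. Each term is a tail probability of a sum of independent Bernoulli variables, which dynamic programming computes exactly in polynomial time. The final graph has no dense set.
\end{proof}

Fix this graph, and regard each bucket as the set of its adjacent positions.

\begin{claim}\label{clm:peel}
Let $1\leq|I|\leq\gamma D$, and let $T$ be the set of buckets adjacent to $I$. Call a position \emph{shared} if it lies in at least two buckets of $T$. Then some bucket of $T$ contains exactly one shared position, and this position belongs to $I$.
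\end{claim}

\begin{proof}
All positions of $I$ are shared, and each bucket of $T$ contains one of them. Suppose that each bucket of $T$ contains at least two shared positions. By adding to $I$ at most one shared position per bucket, we obtain a set $R\supseteq I$ of shared positions that meets each bucket of $T$ at least twice. Since $|T|\leq3|I|$ and $|R|\leq|I|+|T|$, the set $V=R\cup T$ has at most $7|I|$ vertices.

Let $E$ be the number of edges inside $V$. Counting at the buckets gives $E\geq2|T|$. Counting at the positions gives $E\geq2|R|+|I|$, because positions of $I$ have all three neighbors in $T$. Averaging the two bounds, $E\geq|V|+|I|/2\geq\frac{15}{14}|V|$. So $V$ is dense, a contradiction.
\end{proof}

Given $I$, find the bucket of Claim~\ref{clm:peel} and its shared position $i$. Call the bucket $Q_i$ and continue with $I\setminus\{i\}$. Every bucket chosen later lies in $T$, and it is not $Q_i$ because $Q_i$ contains no other position of $I$. The positions of $Q_i\setminus\{i\}$ are not shared, so they lie in no later bucket. This proves disjointness.

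Finally, cut each bucket into as few pieces of size at most $s$ as possible, and let $\mathcal Q$ be the family of all pieces. There are at most $3(K+D/s)\leq7D/s$ of them for large $D$. Replacing $Q_i$ by its piece containing $i$ preserves disjointness.
\end{proof}

\subsection{From Patterns to Strings}\label{sec:strings}

Fix $\ell$ and $D$ as in Lemma~\ref{lem:encoding}, and $s$, $\gamma$ and $\mathcal Q$ as in Lemma~\ref{lem:sets}.

\begin{definition}[Profiles and Constraints]
A \emph{profile} $c$ assigns to each $Q\in\mathcal Q$ nonnegative integers $c(Q,a)$, for $a\in\Sigma$, that sum to $|Q|$. A string $x\in\Sigma^D$ \emph{has profile} $c$ if $\#_a(x[Q])=c(Q,a)$ for all $Q$ and $a$. A \emph{constraint} consists of a string $y\in\Sigma^D$ and an integer \emph{offset} $\theta$. The string $x$ \emph{satisfies} it if $\agr(x,y)\geq D/q+\theta$.
\end{definition}

\begin{lemma}[Patterns to Constraints]\label{lem:constraints}
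Let $c$ be a profile, and let $\mathcal L$ be a list of patterns of size at most $L$, where $1\leq L\leq\gamma D$. In polynomial time we can construct $|\mathcal L|+O(D)$ constraints, with offsets of absolute value at most $(s+1)L$, such that the following holds. A balanced string $x\in\Sigma^D$ satisfies all constraints if and only if it is block-balanced, has profile $c$, and avoids all patterns in $\mathcal L$.
\end{lemma}

\begin{proof}
Let $x$ be balanced. We use two kinds of constraints.

\emph{Counting constraints.} For each $Q\in\mathcal Q$ and each ordered pair $a,a'\in\Sigma$, take the string $y$ that is $a$ on $Q$ and $a'$ elsewhere, with offset $c(Q,a)-c(Q,a')$. We have
\[
\agr(x,y)=D/q+\#_a(x[Q])-\#_{a'}(x[Q]).
\]
Together, the constraints for $Q$ say that $\#_a(x[Q])-c(Q,a)$ does not depend on $a$. These $q$ numbers sum to zero, so this is equivalent to all of them being zero. We add the same constraints for every block, with all prescribed counts equal to $\ell/q$. Thus $x$ satisfies the counting constraints if and only if it is block-balanced and has profile $c$. All offsets so far have absolute value at most $s$.

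\emph{Pattern constraints.} Let $(I,z)\in\mathcal L$, and take the sets $Q_i$ from Lemma~\ref{lem:sets}. Let $y$ be the string that is $z[i]$ on $Q_i\setminus\{i\}$, for each $i\in I$, and $0$ elsewhere. It is well defined because these sets are disjoint. Put $\tau=\sum_{i\in I}(c(Q_i,z[i])-c(Q_i,0))$. If $x$ has profile $c$, then
\begin{align*}
\agr(x,y)&=\#_0(x)+\sum_{i\in I}\Bigl(\#_{z[i]}(x[Q_i\setminus\{i\}])-\#_0(x[Q_i\setminus\{i\}])\Bigr)\\
&=D/q+\tau+\sum_{i\in I}\Bigl(\One(x[i]=0)-\One(x[i]=z[i])\Bigr).
\end{align*}
Since $z[i]\neq0$, the $i$-th term of the last sum is $-1$ if $x[i]=z[i]$, and it is nonnegative otherwise. So the sum is at least $-|I|+1$ if and only if $x$ avoids the pattern. We therefore give $y$ the offset $\tau-|I|+1$, whose absolute value is at most $(s+1)|I|$.
\end{proof}

\begin{lemma}[Removing the Offsets]\label{lem:offsets}
Consider $m$ constraints with offsets of absolute value at most $p$, where $p\geq1$ is an integer, and let $d=D+qp$. In time $\poly(md)$ we can construct a set $X\subseteq\Sigma^d$ of $m+O(d)$ strings, such that the Closest String instance $X$ with $k=(1-\frac1q)d$ has a solution if and only if some balanced $x\in\Sigma^D$ satisfies all constraints.
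\end{lemma}

\begin{proof}
A solution is a string that agrees with each member of $X$ in at least $d/q=D/q+p$ positions. Call the last $qp$ positions the \emph{pad}, and fix a balanced string $u$ on the pad. The set $X$ consists of three types of strings.
\begin{enumerate}
\item The constant string $a^d$, for each $a\in\Sigma$.
\item For each pad position $i$ and each symbol $a\neq u[i]$, the string $a^d$ with position $i$ changed to $u[i]$.
\item For each constraint $(y,\theta)$, a string $y\circ v$, where $v$ is any string on the pad with $\agr(u,v)=p-\theta$. It exists because $0\leq p-\theta\leq2p\leq qp$.
\end{enumerate}
A string $x^*$ meets the requirements of type~1 if and only if it is balanced. In that case, its agreement with a string of type~2 is $d/q+\One(x^*[i]=u[i])-\One(x^*[i]=a)$, which is at least $d/q$ if and only if $x^*[i]\neq a$. Hence types~1 and~2 together say that $x^*=x\circ u$ for a balanced $x\in\Sigma^D$. For such a string, $\agr(x^*,y\circ v)=\agr(x,y)+p-\theta$. This is at least $D/q+p$ if and only if $x$ satisfies $(y,\theta)$.
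\end{proof}

\subsection{Putting the Pieces Together}\label{sec:together}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
We may assume that $\sigma\leq1$ and $\epsilon\leq1$. We fix constants in the following order. Let $\delta=\epsilon/7$, take $\ell$ from Lemma~\ref{lem:encoding}, choose $s$ so large that $(s+1)^{7q/s}\leq2^\delta$, and take $\gamma$ from Lemma~\ref{lem:sets}.

Let $\phi$ have $N$ variables and $M$ clauses, where we may assume that $N$ is large. Take $D$ from Lemma~\ref{lem:encoding}, and put
\[
w=\lceil\log(M+1)/\delta\rceil,\qquad L=\ell w,\qquad p=(s+1)L.
\]
If $L>\gamma D$ or $qp>\delta D$, then $N\leq D\log q=O(\log(M+1))$, and exhaustive search runs in time $\poly(M)$. Otherwise we proceed as follows.
\begin{enumerate}
\item Compute $\mathcal Q$ by Lemma~\ref{lem:sets}.
\item List the formulas of Lemma~\ref{lem:width}, and convert each into patterns by Lemma~\ref{lem:encoding}.
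\item For each formula and each profile, build a Closest String instance by Lemmas~\ref{lem:constraints} and~\ref{lem:offsets}, and solve it. Accept if some instance has a solution.
\end{enumerate}
The formula $\phi$ is satisfiable if and only if, for one of the listed formulas, some block-balanced string avoids all patterns. Such a string is balanced and has some profile. So the algorithm is correct by Lemmas~\ref{lem:constraints} and~\ref{lem:offsets}.

There are at most $2^{\delta N}$ formulas and at most $(s+1)^{q|\mathcal Q|}\leq2^{\delta D}=O(2^{2\delta N})$ profiles. Each instance has $k=(1-\frac1q)d$ and $n\leq Mq^{\ell w}+O(D)=\poly(M)+O(N)$ strings. Its length $d\leq(1+\delta)D$ satisfies
\[
\sigma d\log q\leq\sigma(1+\delta)^2N+O(1)\leq(\sigma+3\delta)N+O(1).
\]
The total time is $2^{(\sigma+6\delta)N}\poly(NM)=O(2^{(\sigma+\epsilon)N}\poly(M))$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:lower}]
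If $k=(1-\frac1q)d$, then $(q^{q/(q-1)})^k=q^d$. So on these instances either running time is $O(q^{\sigma d}\poly(nd))$ for some $0<\sigma<1$, and Theorem~\ref{thm:main} contradicts CNF-SETH.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:remotest}]
Now a solution must agree with each input string in \emph{at most} $d/q$ positions. Accordingly, let $x$ satisfy $(y,\theta)$ if $\agr(x,y)\leq D/q+\theta$. Two changes are needed.

In Lemma~\ref{lem:constraints}, the counting constraints range over all ordered pairs of symbols, so they force the same equalities as before. For a pattern $(I,z)$ we now take the string $y$ that is $z$ on $I$ and $0$ elsewhere, with offset $|I|-1$. For balanced $x$,
\[
\agr(x,y)=D/q+\sum_{i\in I}\bigl(\One(x[i]=z[i])-\One(x[i]=0)\bigr),
\]
so $x$ satisfies this constraint if and only if it avoids the pattern.

In Lemma~\ref{lem:offsets}, the strings of type~1 still force balance, and those of type~3 still express the constraints. For type~2 we now take $u[i]^d$ with position $i$ changed to $a$. Its agreement with a balanced $x^*$ is $d/q+\One(x^*[i]=a)-\One(x^*[i]=u[i])$, which is at most $d/q$ if and only if $x^*[i]\neq a$. The rest of the proof of Theorem~\ref{thm:main} is unchanged.
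\end{proof}

\section{Closest String via Long Local Steps}\label{sec:upper}

We now prove Theorem~\ref{thm:algorithm}. As in~\cite{GNR03,CMW16,FH26}, we keep a candidate $x$, pick an input string $y$ that is too far from it, and change $x$ on positions where the two differ. Fix a solution $x^*$ and let $j=\HD(x,x^*)$. For $q=2$, Fischer and Habib~\cite{FH26} analyze this process as a random walk that decreases $j$ with probability at least $j/(2k)$.

For $q\geq3$ this bound fails, since $x$, $y$ and $x^*$ may be pairwise different at almost all positions where $x$ is wrong. Copying from $y$ then achieves nothing. Our algorithm handles this in two steps.

\paragraph{Step 1: Guess a Direction}
We consider $q-1$ ways of changing $x$, only one of which is to copy from $y$. For the best of them, the ratio of harmful to helpful positions is at most $1+q(k-j)/j$.

\paragraph{Step 2: Take a Long Step}
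Guessing a direction for every single change would cost too much. So we keep the direction and change many positions at once, gaining $\Delta\approx\sqrt k$ in distance. We show that this costs roughly the $\Delta$-th power of the above ratio. The sets of changed positions come from a covering family, in the spirit of the derandomizations of Sch\"oning's algorithm~\cite{Schoning99} by Dantsin et al.~\cite{DGH02} and by Moser and Scheder~\cite{MS11}.

\subsection{Directions}

Let $x,y\in\Sigma^d$ and $P=\{i:x[i]\neq y[i]\}$. For each $i\in P$, list the symbols other than $x[i]$ as $y_1[i],\dots,y_{q-1}[i]$, starting with $y_1[i]=y[i]$. For $S\subseteq P$ and $c\in[q-1]$, let $x^{S,c}$ be the result of replacing $x[i]$ by $y_c[i]$ for all $i\in S$. Relative to $x^*$, the set $P$ is partitioned into
\[
B=\{i\in P:x^*[i]=x[i]\}\qquad\text{and}\qquad G_c=\{i\in P:x^*[i]=y_c[i]\}\quad(c\in[q-1]).
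\]
A position outside $B\cup G_c$ that is changed in direction $c$ is wrong both before and after. Therefore
\begin{equation}\label{eq:gain}
\HD(x^{S,c},x^*)=\HD(x,x^*)-|S\cap G_c|+|S\cap B|.
\end{equation}
The next lemma extends the binary count of~\cite{CMW16,FH26}.

\begin{lemma}[A Good Direction]\label{lem:direction}
Suppose that $\HD(x^*,y)\leq k<\HD(x,y)$. Let $j=\HD(x,x^*)$ and $h=\max_c|G_c|$. Then $G_1\neq\emptyset$, $h\geq j/q$ and $|B|\leq k-j+h$.
\end{lemma}

\begin{proof}
Let $g=|G_1|$ and $w=\sum_{c\geq2}|G_c|$, and let $u$ be the number of positions outside $P$ where $x^*$ differs from $x$. Then
\[
\HD(x,y)=g+w+|B|,\qquad\HD(x^*,y)=u+w+|B|,\qquad j=g+w+u.
\]
The first two equations give $g>u\geq0$. Hence $j\leq2g+w\leq2h+(q-2)h=qh$. Finally, $|B|\leq k-u-w=k-j+g\leq k-j+h$.
\end{proof}

\subsection{Long Steps}

Fix an integer $\Delta\geq1$ and let $\rho\geq1$. Call a pair $(G,B)$ of disjoint sets \emph{$\rho$-favorable} if
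\[
|B|+\Delta\leq\rho\,(|G|-\Delta).
\]
In particular, this requires $|G|>\Delta$. A set $S$ \emph{advances} the pair if $|S\cap G|-|S\cap B|=\Delta$.

\begin{lemma}[Random Prefixes]\label{lem:prefix}
Order $[m]$ uniformly at random, choose $t\in\{0,\dots,m\}$ uniformly, and let $S$ consist of the first $t$ elements. Then $S$ advances any fixed $\rho$-favorable pair of subsets of $[m]$ with probability at least $\rho^{-\Delta}/(m+1)$.
\end{lemma}

\begin{proof}
Let the pair be $(G,B)$, and put $h=|G|$, $b=|B|$ and $U=G\cup B$. For a set $A\subseteq U$ of size $a$, let $\pi(a,a')$ be the probability that the symmetric difference $A\mathbin{\triangle}(S\cap U)$ has size $a'$. By symmetry, it does not depend on the choice of $A$. Taking $A=G$, the probability that we want to bound is $\pi(h,h-\Delta)$. We use two observations.

First, fix the order and let $t$ run from $0$ to $m$. The size of $A\mathbin{\triangle}(S\cap U)$ moves from $a$ to $h+b-a$ in steps of at most one, so it takes every value in between. Hence
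\begin{equation}\label{eq:sweep}
\pi(a,a')\geq\frac1{m+1}\qquad\text{whenever $a'$ lies between $a$ and $h+b-a$, inclusive.}
\end{equation}
Second, for each fixed $S$ the map $A\mapsto A\mathbin{\triangle}(S\cap U)$ is an involution. It therefore sends as many $a$-sets to $a'$-sets as the other way round. Taking expectations,
\begin{equation}\label{eq:reverse}
\binom{h+b}{a}\pi(a,a')=\binom{h+b}{a'}\pi(a',a).
\end{equation}

If $h-\Delta\geq b$, then \eqref{eq:sweep} applies directly to $\pi(h,h-\Delta)$, and we are done because $\rho\geq1$. Otherwise $h$ lies between $h-\Delta$ and $b+\Delta$, so \eqref{eq:sweep} applies to $\pi(h-\Delta,h)$. Then \eqref{eq:reverse} gives
\[
\pi(h,h-\Delta)\geq\frac1{m+1}\cdot\frac{\binom{h+b}{h-\Delta}}{\binom{h+b}{h}}
=\frac1{m+1}\prod_{i=1}^{\Delta}\frac{h-\Delta+i}{b+i}
\geq\frac1{m+1}\Bigl(\frac{h-\Delta}{b+\Delta}\Bigr)^{\Delta}\geq\frac{\rho^{-\Delta}}{m+1}.\qedhere
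\]
\end{proof}

\begin{lemma}[Covering Family]\label{lem:cover}
For $m\geq1$, we can compute with $12^m\poly(m)$ operations a family $\mathcal F(m,\rho)$ of $O(m^2\rho^\Delta)$ subsets of $[m]$, such that every $\rho$-favorable pair of subsets of $[m]$ is advanced by some member.
\end{lemma}

\begin{proof}
List the at most $3^m$ favorable pairs. Repeatedly add to the family a set that advances the largest number of listed pairs, and delete these pairs from the list. By Lemma~\ref{lem:prefix} and averaging, each round deletes at least a fraction $\rho^{-\Delta}/(m+1)$ of the list. So the list is empty after $O(m^2\rho^\Delta)$ rounds. No set is chosen twice, so there are also at most $2^m$ rounds. Each round tests $2^m$ sets against at most $3^m$ pairs.
\end{proof}

\subsection{The Algorithm in Detail}

We may assume $k\geq2$, since for $k\leq1$ we can try all strings within distance $k$ of one input string. Put $\Delta=\lceil\sqrt k\rceil$ and
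\[
f(t)=1+\frac{q(k-t)}{t}=\frac{qk-(q-1)t}{t}\qquad(0<t\leq k).
\]
The function $f$ is decreasing and at least $1$. For $(8q+1)\Delta\leq j\leq k$, let $\rho_j=f(j-8q\Delta)$.

Algorithm~\ref{alg:search} gives the procedure; its argument $j$ is a guess for $\HD(x,x^*)$. It cuts $P$ into eight parts only to keep the covering families cheap to construct. For a part $P_t$, we write $\mathcal F(P_t,\rho_j)$ for the family $\mathcal F(|P_t|,\rho_j)$ with its ground set renamed to $P_t$. The short steps at the end are the branching rule of~\cite{GNR03}.

\begin{algorithm}[t]
\caption{The algorithm of Theorem~\ref{thm:algorithm}.}\label{alg:search}
\begin{algorithmic}[1]
\State pick any $x_0\in X$, and call \Call{Search}{$x_0,j$} for $j=0,\dots,k$
\State report that there is no solution
\Statex
\Procedure{Search}{$x,j$}
\If{$x$ is a solution} output $x$ and halt \EndIf
\State pick $y\in X$ with $\HD(x,y)>k$, and let $P=\{i:x[i]\neq y[i]\}$
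\If{$j=0$ or $|P|>2k$} \Return \EndIf
\If{$j<(8q+1)\Delta$} \Comment{short step}
  \For{$i\in P$} \Call{Search}{$x^{\{i\},1},j-1$} \EndFor
\Else \Comment{long step}
  \State partition $P$ into nonempty parts $P_1,\dots,P_8$ of size at most $\lceil k/4\rceil$
  \For{$c\in[q-1]$, $t\in[8]$ and $S\in\mathcal F(P_t,\rho_j)$} \Call{Search}{$x^{S,c},j-\Delta$} \EndFor
\EndIf
\EndProcedure
\end{algorithmic}
\end{algorithm}

\begin{lemma}[Progress]\label{lem:progress}
Let $x^*$ be a solution, suppose that $x$ is not a solution, and let $j=\HD(x,x^*)\leq k$. Then one of the recursive calls of \textsc{Search}$(x,j)$ has arguments $(x',j')$ with $\HD(x',x^*)=j'<j$.
\end{lemma}

\begin{proof}
We have $j\geq1$, and $|P|\leq j+k\leq2k$ by the triangle inequality. So the procedure takes a step, and Lemma~\ref{lem:direction} applies. In a short step, any $i\in G_1$ works.

In a long step, choose $c$ with $|G_c|=h$, and write $\tilde\jmath=j-8q\Delta>0$. Lemma~\ref{lem:direction} gives $h-8\Delta\geq\tilde\jmath/q$ and
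\begin{align*}
|B|+8\Delta&\leq(h-8\Delta)+(k-j+16\Delta)\\
&\leq(h-8\Delta)+(k-\tilde\jmath)\\
&\leq(h-8\Delta)\Bigl(1+\frac{q(k-\tilde\jmath)}{\tilde\jmath}\Bigr)=\rho_j\,(h-8\Delta),
\end{align*}
where the second line uses $q\geq2$. This inequality can be rewritten as
\[
\sum_{t=1}^8\bigl(|B\cap P_t|+\Delta\bigr)\leq\sum_{t=1}^8\rho_j\bigl(|G_c\cap P_t|-\Delta\bigr).
\]
Hence $(G_c\cap P_t,B\cap P_t)$ is $\rho_j$-favorable for some $t$. By Lemma~\ref{lem:cover}, some $S\in\mathcal F(P_t,\rho_j)$ advances this pair, and \eqref{eq:gain} gives $\HD(x^{S,c},x^*)=j-\Delta$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:algorithm}]
The algorithm outputs only solutions. If a solution $x^*$ exists, then $\HD(x_0,x^*)\leq k$, so one of the initial calls has the correct value of $j$. By Lemma~\ref{lem:progress} and induction on $j$, that call finds a solution.

We precompute $\mathcal F(m,\rho_j)$ for all $m\leq\lceil k/4\rceil$ and all $j$. This takes time $12^{k/4}\poly(k)=O(2^k)$, which is within the claimed bound. Afterwards each call takes polynomial time, so it remains to count the calls.

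Fix one of the $k+1$ initial calls. All calls on the same level of its recursion tree have the same value of $j$, and there are at most $k+1$ levels. There are $O(\sqrt k)$ levels of short steps, each with branching factor at most $2k$. There are at most $\sqrt k$ levels of long steps, each with branching factor $O(k^2\rho_j^\Delta)$. Let $J$ be the set of values of $j$ on the latter levels. The number of calls is at most
\[
2^{O(\sqrt k\log k)}\prod_{j\in J}\rho_j^\Delta.
\]
Since $f$ is decreasing, $\Delta\ln\rho_j$ is at most the integral of $\ln f$ over $[j-(8q+1)\Delta,\,j-8q\Delta]$. For $j\in J$ these intervals lie in $[0,k]$ and have disjoint interiors. As $\ln f\geq0$, we obtain
\begin{align*}
\sum_{j\in J}\Delta\ln\rho_j&\leq\int_0^k\ln(qk-(q-1)t)\,dt-\int_0^k\ln t\,dt\\
&=\frac{(qk\ln(qk)-qk)-(k\ln k-k)}{q-1}-(k\ln k-k)=\frac{qk\ln q}{q-1}.
\end{align*}
The product is therefore at most $q^{qk/(q-1)}$, which completes the proof.
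\end{proof}

\end{document}
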